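# One cannot hear the shape of a Robin drum

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ and every Robin parameter $\beta>0$ we construct continuum many pairwise noncongruent bounded domains in $\mathbb R^d$ with the same Robin spectrum. Their boundaries are $C^\infty$ except at one point, and in the plane they can be Jordan domains. We also prove that no transplantation intertwines the Robin Laplacians of two noncongruent Lipschitz domains when $\beta\neq0$.

## 1. Introduction

A *domain* is a connected open subset of $\mathbb R^d$, $d\geq 2$. For a constant $\beta\ne0$ we consider the Robin problem
$$-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \partial_\nu u+\beta u=0\ \text{ on }\partial\Omega .$$
Spectra are counted with multiplicity.

### Previous results

Gordon, Webb and Wolpert [GWW] found noncongruent planar domains with the same Dirichlet and Neumann spectra. Their eigenfunctions correspond by *transplantation*: one cuts a function into pieces and superposes isometric copies of the pieces.

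Arendt, ter Elst and Kennedy [AEK, Theorem 7.4] considered a pair of this type made of seven triangles. They proved that no invertible constant $7\times7$ transplantation matrix intertwines the Robin Laplacians. They expected the same for all pairs of Sunada type, and asked whether *any* noncongruent Robin isospectral domains exist. The question is again recorded as open in [AK].

The closest results I know are the following.

- An order isomorphism intertwining two Robin Laplacians forces congruence [A]. See [AK] for disjointness-preserving operators.
- Gordon, Herbrich and Webb [GHW] constructed manifolds that are Robin isospectral for all $\beta$, including nonplanar flat surfaces. Their planar examples need Neumann or Dirichlet conditions on part of the boundary.
- Hu, Shi and Tang [HST] constructed strictly convex analytic plane domains with the same Steklov spectrum. This concerns the values of $\beta$ for which $\lambda=0$ is an eigenvalue, and relies on conformal invariance at $\lambda=0$.

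### New results

**Theorem A.** *Let $d\ge2$ and $\beta>0$. Let $D\subset\mathbb R^d$ be a bounded smooth domain and $O$ an open set meeting $\partial D$. There are a point $p\in O$ and bounded domains $\Omega_\omega$, $\omega\in\{0,1\}^{\mathbb N}$, such that:*

1. *Their Robin Laplacians with parameter $\beta$ have compact resolvent and all have the same spectrum.*
2. *They are pairwise noncongruent.*
3. *$\Omega_\omega\setminus O=D\setminus O$, and $\partial\Omega_\omega$ is $C^\infty$ except at $p$. For $d\ge3$ it has finite surface measure.*
4. *$\overline{\Omega_\omega}$ is homeomorphic to $\overline D$. In particular, if $D$ is a disc, every $\Omega_\omega$ is a Jordan domain.*

The construction has two variants.

**Theorem A′.** *Let $\beta>0$.*

*(a) There are mutually Robin isospectral bounded plane domains, smooth except at one boundary point, with every number $0,1,2,\dots,\infty$ of holes.*

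*(b) For every $d\ge2$ there are continuum many pairwise noncongruent unbounded domains in $\mathbb R^d$ with finite volume, everywhere $C^\infty$ boundary, and the same discrete Robin spectrum.*

To my knowledge these are the first noncongruent Robin isospectral Euclidean domains in any dimension.

The next theorem extends [AEK, Theorem 7.4] to all Lipschitz domains, with no tiling and no invertibility assumption. Call $\Phi:L^2(\Omega_1)\to L^2(\Omega_2)$ a *transplantation* if
$$\Phi u=\sum_{k=1}^m c_k\,(u\circ g_k),$$
where the $g_k$ are distinct isometries of $\mathbb R^d$ and $c_k\in L^\infty$ vanishes outside $\Omega_2\cap g_k^{-1}\Omega_1$.

**Theorem B.** *Let $\Omega_1,\Omega_2$ be bounded Lipschitz domains and $\beta\in\mathbb R\setminus\{0\}$. If a transplantation intertwines their Robin Laplacians, then for each $k$ with $c_k\ne0$ we have $g_k\Omega_2=\Omega_1$, and $c_k$ is constant on $\Omega_2$.*

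**Scope.** The domains in Theorems A and A′ depend on $\beta$, and the bounded ones are not claimed to be Lipschitz at $p$. I do not settle existence among bounded Lipschitz domains, for $\beta<0$, or for all $\beta$ simultaneously.

### Idea of the construction

We match the eigenvalues one at a time. If one domain has an eigenvalue $\mu$ that another lacks, we attach to the latter a ball with first eigenvalue $\mu$, through a very thin neck. For the Robin problem this ball has radius $O(1/\mu)$, much smaller than the wavelength $\mu^{-1/2}$. Thus all the balls fit into a small region, and their higher eigenvalues, which must be matched in turn, are sparse enough for the process to continue.

Using rooms, passages and stable parameter families to prescribe part of a Neumann spectrum goes back to Colin de Verdière [C] and Hempel, Seco and Simon [HSS]. See also [CK], and [CLZ] for Robin multiplicities. Matching entire spectra requires the uniform count in Lemma 2. Lemma 5 is what allows an infinite family.

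## 2. Conventions

Until Section 7, fix $\beta>0$. Functions are real valued.

We use the standard Robin Laplacian on general domains [D, AW]. If $\partial\Omega$ is smooth off a point $p$, it is the operator of the closed form
$$a(u,v)=\int_\Omega\nabla u\cdot\nabla v+\beta\int_{\partial\Omega}uv,\qquad \mathcal V=\{u\in H^1(\Omega):u|_{\partial\Omega}\in L^2(\partial\Omega)\}.$$
Functions vanishing near $p$ are dense in $\mathcal V$. To see this, truncate $u$ to make it bounded, and multiply by $1-\chi_i$. Here $0\le\chi_i\le1$, $\chi_i=1$ near $p$, the supports shrink to $p$, and $\chi_i\to0$ in $H^1(\mathbb R^d)$. Consequently restrictions of functions in $C_c^\infty(\mathbb R^d\setminus\{p\})$ form a core, so no choice of boundary condition at $p$ is involved.

Let $M$ be a bounded smooth open set and $F$ a $C^1$ map with $DF$ invertible on $\overline M$. Put
$$w_F=|\det DF|,\qquad A_F=w_F\,DF^{-1}DF^{-T},\qquad J_F=w_F|DF^{-T}\nu|,$$
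$$a_F(u,v)=\int_MA_F\nabla u\cdot\nabla v+\beta\int_{\partial M}J_Fuv,\qquad m_F(u,v)=\int_Mw_Fuv .$$
Let $\lambda_j(M,F)$, $j\ge1$, be the eigenvalues of $a_F$ relative to $m_F$, and put $\lambda_0=0$. If $F$ is a diffeomorphism, they are the Robin eigenvalues of $F(M)$. We use the following standard facts.

**(F1)** The eigenvalues depend continuously on $DF\in C(\overline M)$. A simple eigenvalue depends real analytically on it, with derivative $\dot a_F(u,u)-\lambda\dot m_F(u,u)$ for a normalized eigenfunction $u$ [K, Chapter VII]. If $\|DF-I\|_\infty\le\frac12$, the forms are comparable to the Euclidean ones, with constants depending only on $d$.

**(F2)** On a smooth bounded domain, eigenfunctions are smooth up to the boundary. They cannot vanish on a nonempty open part of the boundary, by the Robin condition and unique continuation from Cauchy data.

**(F3)** The first eigenvalue $\Lambda(r)$ of a ball of radius $r$ is simple, with an eigenfunction positive on the closed ball. Scaling gives $\Lambda'<0$ and $\Lambda(r)\to\infty$ as $r\to0$. Testing with a constant gives
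$$\Lambda(r)\le\beta d/r .\tag{1}$$

**(F4)** A bounded Lipschitz domain $G$ has at most $1+C\lambda^{d/2}$ Neumann eigenvalues in $[0,\lambda]$. If $S\subset\partial G$ is nonempty and open, then on the dilate $rG$,
$$\int_{rG}u^2\le C\Big(r^2\int_{rG}|\nabla u|^2+r\int_{rS}u^2\Big).$$

For a Lipschitz piece $G\subset M$, write
$$a_G(u)=\int_G|\nabla u|^2+\beta\int_{\partial G\cap\partial M}u^2 .$$
Let $\mathcal N_G(\lambda)$ be the number of eigenvalues $\le\lambda$ of this form on $H^1(G)$.

## 3. Thin necks

Let $M$ and $R$ be bounded smooth domains with disjoint closures, and put $M^0=M\cup R$. Let $\alpha$ be a smooth embedded arc from $\partial M$ to $\partial R$, transversal to both and otherwise disjoint from $\overline{M^0}$. Near $\alpha$ choose smooth coordinates $(s,y)\in\mathbb R\times\mathbb R^{d-1}$ in which
$$\alpha=[0,1]\times\{0\},\qquad M=\{s<0\},\qquad R=\{s>1\}.$$

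Fix a smooth domain $H$ obtained from $\{s<0\}\cup\{|y|<1\}$ by rounding the edge, adding points only in $\{0\le s<1,\ |y|<2\}$. For small $\delta>0$, join $M$ to $R$ by using $\delta H$ for $s\le\frac12$ and its mirror image for $s\ge\frac12$. This gives a smooth domain $M^\delta\supset M^0$. Its *neck* is
$$N_\delta=M^\delta\cap\{-\delta<s<1+\delta,\ |y|<3\delta\}.$$
Thus $M^\delta=M\cup N_\delta\cup R$.

**Lemma 1.** *(a) With $C$ independent of $\delta$ and of $\lambda>0$,*
$$\int_{N_\delta}u^2\le C\delta\,a_{N_\delta}(u),\qquad \mathcal N_{N_\delta}(\lambda)\le C\delta^{(d-1)/2}\lambda^{d/2}.$$

*(b) Let $F_z$ be smooth maps depending affinely on $z\in\mathbb R^l$. Assume $DF_z$ is invertible on $\overline{M^0}\cup\alpha$ for $z$ in a compact set $Z$. Then*
$$\lambda_j(M^\delta,F_z)\to\lambda_j(M^0,F_z)\quad\text{uniformly on }Z\text{ as }\delta\to0 .$$
*If $\delta_i\to0$ and $z_i\to z$, then along a subsequence the corresponding orthonormal eigenfunctions converge in $H^1(M^0)$ to orthonormal eigenfunctions. If $\lambda_j(M^0,F_z)$ is simple throughout $Z$, the first $z$-derivatives of the eigenvalue also converge uniformly.*

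*Proof.* (a) In the fixed coordinates, $N_\delta$ consists of a cylinder of radius $\delta$ and two $\delta$-scaled copies of one Lipschitz domain. Apply (F4) to these two copies and to the cross-sections of the cylinder. This gives the first inequality, so $\mathcal N_{N_\delta}(\lambda)=0$ for $\lambda<1/(C\delta)$. For larger $\lambda$, Neumann bracketing gives
$$\mathcal N_{N_\delta}(\lambda)\le C(1+\sqrt\lambda)(1+\delta\sqrt\lambda)^{d-1}\le C'\delta^{(d-1)/2}\lambda^{d/2}.$$

(b) It suffices to consider sequences $\delta_i\to0$, $z_i\to z$. Functions vanishing near the endpoints of $\alpha$ are dense in $H^1(M^0)$, and each extends by zero to $M^{\delta_i}$ for large $i$. By min–max,
$$\limsup_i\lambda_j(M^{\delta_i},F_{z_i})\le\lambda_j(M^0,F_z).$$

Take the first $j$ orthonormal eigenfunctions. Along a subsequence their eigenvalues converge, and their restrictions converge weakly in $H^1(M^0)$ and strongly in $L^2(M^0)$ and $L^2(\partial M^0)$. By (a) their mass in the neck tends to zero, so the limits are orthonormal. Testing with the dense set above shows that the limits are eigenfunctions with the limiting eigenvalues. This proves the reverse inequality.

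In particular, the total energy of each eigenfunction converges to the energy of its limit. Its boundary energy on $\partial M^0\cap\partial M^{\delta_i}$ converges to the full boundary energy of the limit. Its gradient energy on $M^0$ is lower semicontinuous, and the remaining energy is nonnegative. Hence the remaining energy tends to zero, and the convergence in $H^1(M^0)$ is strong. The $z$-derivatives of the coefficients are uniformly bounded, so the formula in (F1) gives convergence of the derivatives. ∎

## 4. Chains and a uniform eigenvalue count

Choose a ball $B$ of radius $R_0<1$ with $\overline B\subset O\setminus\overline D$, joined to $\partial D$ by a short normal segment in $O$. Let $p$ be its centre, and put
$$\gamma=\frac7{4d}.$$

For small $c>0$ there are open balls $Q_1,Q_2,\dots$, called *slots*, with disjoint closures in $B\setminus\{p\}$, converging to $p$, and with radii
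$$\rho_k=c\,k^{-\gamma}.$$
Indeed, let $\kappa=\gamma-1/d>0$. The shell $2^{-(j+1)\kappa}<|x-p|/R_0<2^{-j\kappa}$ contains a cube of side $c'2^{-j\kappa}$, hence $2^j$ disjoint cubes of side $\frac12c'2^{-j\gamma}$. Put the slots with $2^j\le k<2^{j+1}$ into these cubes.

Continue the normal segment inside $B$ to a smooth embedded curve $\Gamma$ tending to $p$. We require it to visit the slots in order and to meet each $\overline{Q_k}$ exactly in a diameter. Such a curve is constructed shell by shell, since each shell contains only finitely many slots.

A *room* in $Q_k$ is a concentric ball of radius $r_k<\rho_k$. For Theorem A′(a) only, we also allow a *hollow room*, from which the closed concentric ball of radius $r_k/2$ is removed. A room is *small* if $r_k\le2^{-k}$.

A *chain* is obtained from $D$ by attaching rooms in $Q_1,\dots,Q_k$ successively, with necks $N_1,\dots,N_k$ along the intervening arcs of $\Gamma$. We always take $N_k$ so thin that the following hold.

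- It lies in $O$, within distance $2^{-k}$ of its arc, and in $B$ if $k\ge2$.
- Its closure misses $p$, the earlier necks, the later slots and the part of $\Gamma$ beyond room $k$. It also misses an equatorial band of fixed angular width on each adjacent room, the poles being on $\Gamma$.
- Its volume, and for $d\ge3$ its boundary measure, are at most $2^{-k}$.
- It satisfies, as Lemma 1(a) permits,
$$\int_{N_k}u^2\le2^{-k}a_{N_k}(u),\qquad \mathcal N_{N_k}(\lambda)\le2^{-k}\lambda^{d/2}.\tag{2}$$

Applying (F4) with the equatorial band, the $k$-th room $R_k$ satisfies
$$\int_{R_k}u^2\le Cr_k\,a_{R_k}(u),\qquad \mathcal N_{R_k}(\lambda)\le1+Cr_k^d\lambda^{d/2}.\tag{3}$$

Let $L(M)$ be the number of rooms of a chain $M$ that are not small.

**Lemma 2.** *There is a constant $K$ such that, for every chain $M$, every $\Psi$ with $\|D\Psi-I\|_\infty\le\frac12$, and every $n$,*
$$n\le L(M)+K\big(1+\lambda_n(M,\Psi)^{d/2}\big).$$

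*Proof.* By (F1) we may take $\Psi=\mathrm{id}$. The pieces $G=D,R_k,N_k$ cover $M$, and each point belongs to at most two of their closures. Suppose $u\ne0$ is orthogonal, on each $G$, to the eigenfunctions of $a_G$ with eigenvalue $\le2\lambda$. Then
$$2a(u,u)\ge\sum_Ga_G(u)>2\lambda\int_Mu^2 .$$
Therefore $\mathcal N_M(\lambda)\le\sum_G\mathcal N_G(2\lambda)$.

By (3), $\mathcal N_{R_k}(\lambda)=0$ for $\lambda<1/(Cr_k)$. Hence also $\mathcal N_{R_k}(\lambda)\le C'r_k^{d/2}\lambda^{d/2}$ for all $\lambda>0$. Use this bound for the small rooms, (3) for the other rooms, (2) for the necks, and (F4) for $D$. The result follows because $\sum2^{-kd/2}$ and $\sum\rho_k^d$ converge. ∎

## 5. Adjusting eigenvalues

Fix a chain $M_1$ with one small ball room. All later chains extend it. Choose a ball $Q_*\subset O$ centred on $\partial D$ whose closure misses $\overline B\cup\overline{N_1}$. Fix $Y\in C_c^\infty(Q_*;\mathbb R^d)$ with $\int_D\operatorname{div}Y>0$. This field will distinguish our domains.

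A *drum* is a pair $X=(M,\Psi)$, where $M$ is a chain with $k$ rooms and
$$\Psi=\mathrm{id}+\theta Y+f,\qquad\theta\in\mathbb R,\quad f\in C_c^\infty(Q_1\cup\dots\cup Q_k;\mathbb R^d),\quad\|D\Psi-I\|_\infty<\tfrac12 .$$
Then $\Psi$ is a diffeomorphism of $\mathbb R^d$ preserving $Q_*$, $B$ and every slot. We write $\lambda_j(X)=\lambda_j(M,\Psi)$ and $L(X)=L(M)$.

Call $X$ *$n$-regular* if $\lambda_1(X)<\dots<\lambda_{n+1}(X)$ and there are fields $V_1,\dots,V_n\in C_c^\infty(Q_1\cup\dots\cup Q_k;\mathbb R^d)$ for which
$$t\mapsto\big(\lambda_j(M,\Psi+t\cdot V)\big)_{j=1}^n$$
has invertible derivative at $t=0$. Every drum is $0$-regular, and $(n+1)$-regularity implies $n$-regularity.

A *small change* means a change of $f$ that can be made arbitrarily small in any prescribed $C^l$ norm. By (F1), $n$-regularity persists under $C^1$-small perturbations of $\Psi$. By the implicit function theorem, after such a perturbation we can *retune*: adding $t\cdot V$ sets the first $n$ eigenvalues to any values sufficiently near the original ones. Here $t\to0$ as the perturbation and the change of values tend to zero.

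**Lemma 3.** *If $X$ is $n$-regular with $k$ rooms, an arbitrarily $C^1$-small change of $f$ supported in $Q_k$ makes $\lambda_{n+1}$ simple.*

*Proof.* Work on $\Omega=\Psi(M)$, with its Euclidean forms $a$ and $m$. Let $E$ be the eigenspace of $\mu=\lambda_{n+1}$, and suppose $q=\dim E\ge2$. It suffices to lower this multiplicity and repeat.

By (F2), choose $x_0\in\partial\Omega\cap Q_k$ at which some element of $E$ is nonzero. Let $\nu_0$ be the normal there, take $\xi\in C_c^\infty(\mathbb R^d)$ with $\xi(0)=1$, and put
$$F_\varepsilon(x)=x+\eta\varepsilon\,\xi\big((x-x_0)/\varepsilon\big)\nu_0 .$$
This is $O(\eta)$-close to the identity in $C^1$, uniformly in $\varepsilon\le1$. Fix $\eta>0$ small. Suppose that along a sequence $\varepsilon\to0$ the eigenvalues $\lambda_{n+1},\dots,\lambda_{n+q}$ of $(\Omega,F_\varepsilon)$ all equal some $\mu_\varepsilon=\mu+O(\eta)$. Write
$$a_{F_\varepsilon}-\mu_\varepsilon m_{F_\varepsilon}=a-\mu_\varepsilon m+b_\varepsilon .\tag{4}$$
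The form $b_\varepsilon$ has norm $O(\eta)$ on $H^1$, and its coefficients are supported in a ball $B_\varepsilon$ of radius $O(\varepsilon)$.

Elements of $E$ are smooth, and traces of $H^1$ functions lie in $L^s$ for some $s>2$. So for $u\in E$ and $z\in H^1$,
$$|b_\varepsilon(u,z)|\le C\varepsilon^{d/2}\|z\|_{H^1}+C\int_{\partial\Omega\cap B_\varepsilon}|z|\le o(\varepsilon^{(d-1)/2})\|z\|_{H^1}.\tag{5}$$
For $u,v\in E$ the volume terms are $O(\varepsilon^d)$, and rescaling the boundary term gives
$$b_\varepsilon(u,v)=c_\eta\varepsilon^{d-1}u(x_0)v(x_0)+o(\varepsilon^{d-1}),\qquad c_\eta=\beta\int_{\nu_0^\perp}\Big(\sqrt{1+\eta^2|\nabla_{\rm tan}\xi|^2}-1\Big)>0 .\tag{6}$$

Let $E'\subset H^1$ be the $L^2$-orthogonal complement of $E$. The form $a-\mu m$ defines an isomorphism from $E'$ to its dual. For small $\eta$ so does (4), with uniformly bounded inverse.

Write a perturbed eigenfunction for $\mu_\varepsilon$ as $u+w$, with $u\in E$ and $w\in E'$. Testing with $E'$ gives $\|w\|_{H^1}\le C\|b_\varepsilon(u,\cdot)\|$. Thus $u+w\mapsto u$ is injective, and hence onto $E$. Testing with $v\in E$ and using (5) twice gives
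$$(\mu_\varepsilon-\mu)\,m(u,v)=b_\varepsilon(u,v)+o(\varepsilon^{d-1})\qquad(u,v\in E).$$
By (6), multiples of the inner product on $E$ converge to a form of rank one. This is impossible for $q\ge2$. So $F_\varepsilon\circ\Psi$ lowers the multiplicity for small $\varepsilon$. ∎

We next need a field that dilates a new room. Let $R\subset Q_{k+1}$ be a ball room of radius $r$. Use Euclidean coordinates $(s,y)$ centred in $R$, with $\Gamma$ running along the $s$-axis in the positive direction. Choose $r<r'<r''<\rho_{k+1}$ and a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ for $s\le-r''$ and $\chi=1$ for $s\ge-r'$. Let $W$ be the field
$$\Big(\int_{-\infty}^s\chi,\ \chi(s)y\Big)$$
multiplied by a cutoff in $C_c^\infty(Q_{k+1})$ that equals $1$ near the closed ball of radius $r''$. For an $n$-regular drum $(M,\Psi)$ with $k$ rooms put
$$F_{t,\tau}=\Psi+t\cdot V+(\tau-1)W .\tag{7}$$

For small $t$ and **every** $\tau>0$, $DF_{t,\tau}$ is invertible on $\overline M\cup\overline R$ and on the connecting arc. Indeed, on the part of the arc in $Q_{k+1}$ it equals $(1+(\tau-1)\chi)I$, and on $R$ the map is a dilation by $\tau$. So Lemma 1 applies, even when $F_{t,\tau}$ is not injective. The spectrum for $\delta=0$ is the union of the spectra of $(M,\Psi+t\cdot V)$ and of a ball of radius $\tau r$.

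**Lemma 4.** *Let $X$ be $n$-regular with $k$ rooms.*

*(a) Suppose $\lambda_n(X)<\mu<\lambda_{n+1}(X)$ and $\beta d/\mu<\rho_{k+1}$. Adding one ball room and making a small change gives an $(n+1)$-regular drum whose first eigenvalues are $\lambda_1(X),\dots,\lambda_n(X),\mu$.*

*(b) Adding a small hollow room and making a small change gives an $n$-regular drum with the same first $n$ eigenvalues as $X$.*

*Proof.* (a) Choose $r$ with $\Lambda(r)=\mu$. By (1), $r<\rho_{k+1}$. For $\delta=0$ and $(t,\tau)$ near $(0,1)$, the first $n+1$ eigenvalues of (7) are simple and equal
$$\lambda_1(M,\Psi+t\cdot V),\ \dots,\ \lambda_n(M,\Psi+t\cdot V),\ \Lambda(\tau r).$$
This map has the required value and an invertible derivative at $(0,1)$. By the $C^1$ convergence in Lemma 1 and the inverse function theorem, the same holds for small $\delta$ at a point $(t_\delta,\tau_\delta)\to(0,1)$.

(b) By (3), a sufficiently small hollow room has first eigenvalue above $\lambda_{n+1}(X)$. Repeat the argument with the parameter $t$ alone. ∎

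The next lemma makes an existing eigenvalue adjustable without increasing $L$.

**Lemma 5.** *Let $X$ be $n$-regular with $\lambda_{n+1}(X)$ simple. Adding one small ball room and making a small change gives an $(n+1)$-regular drum with the same first $n$ eigenvalues.*

*Proof.* Let $X=(M,\Psi)$ have $k$ rooms, and let $u$ be an eigenfunction on $M$ for $\mu=\lambda_{n+1}(X)$. Let $x_0$ be the point at which $\Gamma$ leaves the last room.

We may assume $u(x_0)>0$. Indeed, by (F2) there is a diffeomorphism $g$ preserving $M$, supported in $Q_k$ and arbitrarily $C^\infty$-close to the identity, with $u(g(x_0))\ne0$. Replacing $\Psi,V,u$ by $\Psi\circ g,\ V\circ g,\ \pm u\circ g$ changes no eigenvalue.

Choose a small room $R$ of radius $r$ with $\Lambda(r)>\mu$. Choose $\tau_1>1$ with
$$\lambda_n(X)<\Lambda(\tau_1r)<\mu,$$
and consider (7) for $\tau\in[1,\tau_1]$. For $\delta=0$ and small $t$, the first $n$ eigenvalues are simple and independent of $\tau$. By Lemma 1 and the implicit function theorem, for small $\delta$ there is a real analytic function $t_\delta$ on $[1,\tau_1]$ such that
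$$\lambda_j(M^\delta,F_{t_\delta(\tau),\tau})=\lambda_j(X)\qquad(j\le n),$$
and $t_\delta\to0$ uniformly. Put $\ell_\delta(\tau)=\lambda_{n+1}(M^\delta,F_{t_\delta(\tau),\tau})$. Then
$$\ell_\delta(\tau)\to\min\{\mu,\Lambda(\tau r)\}\quad\text{uniformly.}\tag{8}$$

**Claim.** For small $\delta$, the eigenvalue $\ell_\delta(\tau)$ is simple for all $\tau\in[1,\tau_1]$.

Given the claim, $\ell_\delta$ is analytic, and by (8) it is not constant. So $\ell_\delta'(\tau)\ne0$ at points $\tau$ arbitrarily close to $1$. At such a point,
$$\det\frac{\partial(\lambda_1,\dots,\lambda_{n+1})}{\partial(t,\tau)}=\ell_\delta'(\tau)\,\det\frac{\partial(\lambda_1,\dots,\lambda_n)}{\partial t}\ne0 ,$$
and $(M^\delta,F_{t_\delta(\tau),\tau})$ is the required drum.

*Proof of the claim.* Otherwise $\lambda_{n+1}=\lambda_{n+2}$ along sequences $\delta_i\to0$, $\tau^{(i)}\to\tau$. Since $\mu$ and the first eigenvalue of a ball are simple, Lemma 1 forces $\Lambda(\tau r)=\mu$. The limiting eigenspace on $M\cup R$ is spanned by $(u,0)$ and $(0,v)$, where $v>0$ on $\overline R$. Passing to a subsequence and taking linear combinations, we get eigenfunctions $\varphi_i,\psi_i$ on $M^{\delta_i}$ with the *same* eigenvalue and
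$$\varphi_i\to(u,v),\qquad\psi_i\to(u,0)\qquad\text{in }H^1(M\cup R).$$

In the neck coordinates take half-balls of a fixed small radius $\eta$, in $M$ and in $R$, centred at the ends of the arc. Choose $\eta$ so that $u>0$ on the closure of the first. Let $\Sigma,\Sigma'$ be their closed hemispherical boundaries. Let $T_i$ be the union of the half-balls and the neck.

Near $\Sigma\cup\Sigma'$ the domains do not depend on large $i$, and the coefficients converge smoothly. By elliptic regularity up to the boundary, $\varphi_i$ and $\psi_i$ converge uniformly there. In particular $\varphi_i>0$ there for large $i$.

Write $a_i,m_i,A_i$ for the forms and the coefficient matrix on $M^{\delta_i}$. If $w\in H^1(M^{\delta_i})$ vanishes outside $T_i$, Poincaré's inequality on the half-balls and Lemma 1(a) give
$$m_i(w,w)\le C(\eta^2+\delta_i)\,a_i(w,w).$$
Test the equation for $\varphi_i$ with its negative part on $T_i$. For $\eta$ small and $i$ large, this inequality forces that negative part to vanish. The strong maximum principle, Hopf's lemma and the Robin condition then give $\varphi_i>0$ on $\overline{T_i}$.

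The quotient $h=\psi_i/\varphi_i$ exceeds $2/3$ near $\Sigma$ and is below $1/3$ near $\Sigma'$. Define $\zeta=\min\{1,\max\{0,3h-1\}\}$ on $T_i$. Extend it by $1$ to the rest of $M$ and by $0$ to the rest of $R$. This function is Lipschitz. Since the two eigenvalues agree,
$$0=a_i(\psi_i,\zeta\varphi_i)-a_i(\varphi_i,\zeta\psi_i)=\int_{T_i}\varphi_i^2A_i\nabla h\cdot\nabla\zeta=\frac13\int_{T_i}\varphi_i^2A_i\nabla\zeta\cdot\nabla\zeta .$$
So $\zeta$ is constant on the connected set $T_i$, although it takes both values $0$ and $1$. This is a contradiction. ∎

## 6. Proofs of Theorems A and A′

### The induction

Since $\frac{15}{8d}>\gamma$, we can choose an integer $n_0\geq1$ such that
$$n^{15/16}\ge2K,\qquad\beta d\Big(\frac{n^{15/16}}{2K}\Big)^{-2/d}<\rho_{3n+3}\qquad(n\ge n_0).\tag{9}$$
Put $n_i=2^{16i}n_0$ for $i\ge1$. Choose $\varepsilon_0>0$ so that the volume of $(\mathrm{id}+\theta Y)(D)$ is strictly increasing for $\theta\in[0,\varepsilon_0]$.

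We construct finite families $\mathcal F_n$ of drums. There is one member for $n<n_1$. For $n_i\le n<n_{i+1}$ the members are indexed by $\{0,1\}^i$. Thus $|\mathcal F_n|\le n^{1/16}$ for $n\ge1$. We maintain three properties.

- **(I)** All members are $n$-regular and have the same first $n$ eigenvalues.
- **(II)** Each member has between $n+1$ and $3n+1$ rooms.
- **(III)** $L(X)\le n$ for each member, and $\sum_{X\in\mathcal F_n}(n-L(X))\ge n$.

Start with $\mathcal F_0=\{(M_1,\mathrm{id})\}$. The passage from $n$ to $n+1$ has four steps.

**Step 1.** Apply Lemma 3 to the members one at a time. After each application, retune the other members so that the first $n$ eigenvalues agree again. Sufficiently small perturbations preserve the simplicity already obtained. In the end $\lambda_{n+1}$ is simple for every member.

**Step 2.** Apply Lemma 5 to every member. All are now $(n+1)$-regular, and the numbers $L(X)$ are unchanged. Retune so that their $(n+1)$-st eigenvalues are pairwise distinct, keeping the first $n$ fixed. Let $X_*$ have the smallest of these eigenvalues, $\mu$.

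**Step 3.** If there is only one member, do nothing. Otherwise $n\ge n_0$, and by (III) some member has $n-L(X)\ge n^{15/16}$. Lemma 2 and (9) give, for the common $n$-th eigenvalue,
$$\mu>\lambda_n\ge\Big(\frac{n^{15/16}}{2K}\Big)^{2/d},\qquad\text{so}\qquad\frac{\beta d}\mu<\rho_{3n+3}.$$
Every member has at most $3n+2$ rooms. We may therefore apply Lemma 4(a), with this $\mu$, to every member except $X_*$.

Now (I) holds for $n+1$. So does (III), because each $L(X)$ has increased by at most one and $L(X_*)$ has not increased.

**Step 4.** If $n+1=n_i$ for some $i\geq1$, replace each member by two children. The child labelled $0$ is unchanged. For the child labelled $1$, increase $\theta$ by $\varepsilon_i$ and retune to restore the first $n+1$ eigenvalues. Here $0<\varepsilon_i\le\varepsilon_{i-1}/3$ is sufficiently small and is the same for all members. Properties (I)–(III) hold for $n+1$.

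For each member, we make the changes from Lemma 3 in this passage have total $C^1$ norm at most $2^{-n-4}$. They are supported in a slot of index at least $n+1$. We make all other changes of $\Psi$ in this passage have total $C^{n+1}$ norm at most $2^{-n-4}$. In particular $\|D\Psi-I\|_\infty\le\frac14$ throughout.

### The limit domains

Each $\omega\in\{0,1\}^{\mathbb N}$ selects drums $(M^{(n)},\Psi_n)\in\mathcal F_n$. The chains increase to a domain $M_\omega$. Outside any neighbourhood of $p$, they coincide with $M_\omega$ for large $n$.

The maps $\Psi_n$ converge in $C^1(\mathbb R^d)$ to a diffeomorphism $\Psi_\omega$ fixing $p$. They converge in $C^\infty$ locally off $p$, since the supports of the changes from Lemma 3 tend to $p$. Define
$$\Omega_\omega=\Psi_\omega(M_\omega).$$

Assertion 3 follows from the construction. For the surface measure, note that $\sum\rho_k^{d-1}<\infty$ when $d\ge3$.

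For assertion 4, cut every neck across its middle. This writes $\overline{M_\omega}\setminus\{p\}$ as a homeomorphic copy of $\overline D$ followed by closed $d$-cells shrinking to $p$. Consecutive pieces meet in a boundary disc, and other pairs are disjoint. Thus $\overline{M_\omega}$ is the one-point compactification of $\overline D$ with a half-infinite solid cylinder attached along a boundary disc. This space is homeomorphic to $\overline D$.

### Isospectrality

By (2) and (3), the part $T_k$ of a chain beyond room $k$ satisfies
$$\int_{T_k}u^2\le C(\rho_k+2^{-k})\,a(u,u).\tag{10}$$
This holds uniformly on all $M^{(n)}$ and on $M_\omega$. Together with Rellich's theorem on the finitely many remaining pieces, it shows that $\mathcal V$ embeds compactly in $L^2$. So the Robin Laplacian of $\Omega_\omega$ has compact resolvent.

We claim that, for every $j$,
$$\lambda_j(\Omega_\omega)=\lim_{n\to\infty}\lambda_j(M^{(n)},\Psi_n).\tag{11}$$
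Functions on $M_\omega$ vanishing near $p$ are dense in the form domain, and each is a test function on $M^{(n)}$ for large $n$. Min–max shows that the upper limit on the right is at most $\lambda_j(\Omega_\omega)$.

Conversely, take the first $j$ orthonormal eigenfunctions on $M^{(n)}$, along a subsequence realizing the lower limit. By a diagonal argument we may assume that their eigenvalues converge, and that on each finite part of the chain they converge weakly in $H^1$ and strongly in $L^2$. The limits belong to the form domain by lower semicontinuity, and are orthonormal by (10). Testing with functions vanishing near $p$ shows that they are eigenfunctions with the limiting eigenvalues. This proves (11).

By (I), the right side of (11) does not depend on $\omega$. Assertion 1 follows.

### Noncongruence

The equator of each room contains two points of $\partial M_\omega$ with opposite outward normals, and these points tend to $p$. Hence $M_\omega$ is not a $C^1$ domain at $p$. Since $\Psi_\omega$ is a $C^1$ diffeomorphism, $p$ is the unique boundary point at which $\Omega_\omega$ is not $C^1$.

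A congruence from $\Omega_\omega$ to $\Omega_{\omega'}$ therefore fixes $p$ and preserves $B$. So $|\Omega_\omega\setminus B|=|\Omega_{\omega'}\setminus B|$. But
$$|\Omega_\omega\setminus B|=\big|(\mathrm{id}+\theta(\omega)Y)(D)\big|+\text{const},\qquad\theta(\omega)=\sum_{i\ge1}\omega_i\varepsilon_i\in[0,\varepsilon_0].$$
Thus $\theta(\omega)=\theta(\omega')$. Since $\varepsilon_{i+1}\le\varepsilon_i/3$, we get $\omega=\omega'$. This proves Theorem A. ∎

### Proof of Theorem A′

(a) Let $D$ be a disc. In Step 4, also attach a small hollow room to each child labelled $1$, using Lemma 4(b). Each passage adds at most three rooms, so (I)–(III) still hold. The proof of isospectrality is unchanged, and $\Omega_\omega$ has exactly $\sum_i\omega_i$ holes.

(b) Let $D$ be the unit ball and $\Gamma=\{se_1:s\ge1\}$. Let $Q_k$ have centre $4ke_1$ and radius $\frac12k^{-\gamma}$, and let $Q_*$ be a small ball about $e_2$. Run the same construction without the restrictions involving $O$ and $B$, and with $p=\infty$. Functions of bounded support are dense in the form domain by the usual cutoffs. We obtain smooth domains of finite volume with the same discrete spectrum.

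A congruence between two of them preserves their only unbounded direction $e_1$. Both have $\inf x_1=-1$, so it preserves the function $x_1$. The volume of $\Omega_\omega\cap\{x_1<2\}$ then determines $\theta(\omega)$, and hence $\omega$. ∎

## 7. Proof of Theorem B

Now let $\beta\in\mathbb R\setminus\{0\}$. Let $A_1,A_2$ be the Robin operators and $a_1,a_2$ their forms. Intertwining means that $\Phi D(A_1)\subset D(A_2)$ and $A_2\Phi=\Phi A_1$ on $D(A_1)$. Taking real and imaginary parts, we may assume the $c_k$ are real.

By self-adjointness, $\Phi$ intertwines the spectral projections, and the transplantation $\Phi^*$ intertwines in the opposite direction. Hence both map $H^1$ into $H^1$, and
$$a_2(\Phi u,v)=a_1(u,\Phi^*v)\qquad(u\in H^1(\Omega_1),\ v\in H^1(\Omega_2)).\tag{12}$$

Fix a nonzero coefficient $c$. After moving $\Omega_2$, we may assume its isometry is the identity. Put $U=\Omega_1\cap\Omega_2$.

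Let $\mathcal H$ be the union of the mirrors of those $g_k$ that are hyperplane reflections. Let $Z$ be the union of the intersections of distinct mirrors and of the fixed sets of the remaining $g_k\ne\mathrm{id}$. Then $Z$ is a finite union of affine subspaces of codimension at least two.

If $x\notin Z$ and $u$ is supported in a sufficiently small ball $B_x$ about $x$, then on $B_x$,
$$\Phi u=cu\quad\text{if }x\notin\mathcal H,\qquad\Phi u=cu+e\,(u\circ\sigma)\quad\text{if }x\in\mathcal H.\tag{13}$$
In the second case $\sigma$ is the reflection in the unique mirror $P$ through $x$, and $e$ is its coefficient.

**Step 1: $c$ is constant on each component of $U$.** Let $x\in U\setminus(Z\cup\mathcal H)$. For $u\in C_c^\infty(B_x)$, intertwining gives $\Delta(cu)=c\Delta u$ on $B_x$ in distributions. Taking $u=1$ near $x$, and then $u$ equal to each coordinate function near $x$, gives $\nabla c=0$ near $x$.

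Now let $x\in(U\cap\mathcal H)\setminus Z$. The same argument applies to $e$, so $c$ and $e$ are constant on each half of $B_x\setminus P$. For $u\in C_c^\infty(B_x)$ we have $\Phi u\in D(A_2)\subset H^2_{\rm loc}$. Neither its value nor its normal derivative jumps across $P$. The jumps of the coefficients therefore satisfy
$$[c]+[e]=0,\qquad[c]-[e]=0,$$
so $[c]=0$. Removing $Z$ does not disconnect a domain, which proves Step 1. The corresponding statement holds for every $c_k$.

**Step 2: a component $G$ of $U$ on which $c=c_0\ne0$ equals $\Omega_2$.** Otherwise there is a point of $\partial G\cap\Omega_2$, and it lies on $\partial\Omega_1$. Take a Lipschitz coordinate cylinder $\mathcal C\subset\Omega_2$ for $\partial\Omega_1$ about that point. Since $\mathcal C\cap\Omega_1$ is connected and meets $G$, we have $c=c_0\mathbf 1_{\Omega_1}$ on $\mathcal C$.

Suppose some $x\in\mathcal C\cap\partial\Omega_1$ lies outside $Z\cup\mathcal H$. Choose a smooth $u$ supported in $B_x$ and equal to $1$ near $x$. By (13), $\Phi u=c_0\mathbf 1_{\Omega_1}$ near $x$. This contradicts $\Phi u\in H^1(\Omega_2)$.

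So the Lipschitz graph $\mathcal C\cap\partial\Omega_1$ lies in $Z\cup\mathcal H$. By Baire's theorem, a relatively open piece of it is an open subset of a mirror $P$. Choose $x\notin Z$ in this piece, and $B_x\subset\mathcal C$ so small that $B_x\cap\Omega_1$ is a half-ball $B^+$. Let $B^-$ be the other half.

The coefficient $e$ vanishes on $B^+$, and by Step 1 it is a constant $e_0$ on $B^-$. For $u\in C_c^\infty(B_x)$, the function $\Phi u$ equals $c_0u$ on $B^+$ and $e_0\,u\circ\sigma$ on $B^-$. Since it lies in $H^1$, we get $e_0=c_0$. For $v\in C_c^\infty(B_x)$ it follows that
$$\Phi^*v=c_0(v+v\circ\sigma)\quad\text{on }B^+ .$$
By reflection, the gradient terms in (12) are equal. The left side has no boundary term, because $v$ is supported inside $\Omega_2$. Hence
$$2\beta c_0\int_Puv=0\qquad\text{for all }u,v\in C_c^\infty(B_x),$$
which is impossible because $\beta c_0\ne0$.

Thus $\Omega_2=G\subset\Omega_1$, and $c$ is constant on $\Omega_2$. The same argument for $\Phi^*$ gives $\Omega_1\subset\Omega_2$. ∎
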